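\documentclass[11pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}

\title[Bounded gaps and primitive roots: a short proof]{A short proof of bounded gaps between primes with a prescribed primitive root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{apc}{Artin's conjecture}

\numberwithin{equation}{section}

\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\newcommand\Li{\mathrm{Li}}
\newcommand\Q{\mathbf{Q}}
\newcommand\Hh{\mathcal{H}}
\newcommand\Pp{\mathcal{P}}
\newcommand\lcm{\mathrm{lcm}}
\newcommand\Gal{\mathrm{Gal}}
\newcommand\E{\mathbf{E}}
\newcommand\Prob{\mathbf{Pr}}
\newcommand\one{\mathbf{1}}
\renewcommand{\phi}{\varphi}

\begin{document}

\begin{abstract}
Let $g$ be an integer that is neither $-1$ nor a square. Pollack proved, under the Generalized Riemann Hypothesis, that infinitely many intervals of length $C_m$ contain $m$ primes with primitive root $g$, where $C_m$ depends only on $m$. We give a short proof in which Maynard's estimates are used as they stand and no further sieve sum is evaluated. The main point is that the sieve weights cannot distinguish between two unsifted residue classes modulo a prime, so that by positivity no such class carries much more than its share of the weight. Uniformity in $g$ comes from an elementary averaging argument. The proof gives $C_m \ll m^4 e^{4m}$, and it also produces consecutive primes.
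\end{abstract}

\maketitle

\section{Introduction}
The study of primes with a prescribed primitive root is organized around a prediction that Artin made in 1927.

\begin{apc} If the integer $g$ is neither $-1$ nor a square, then the primes modulo which $g$ is a primitive root have a positive density among all primes.
\end{apc}

Hooley \cite{hooley67} derived this from the Generalized Riemann Hypothesis for Dedekind zeta functions (GRH). Recent preprints announce an unconditional proof that there are infinitely many such primes \cite{openai26}, and also proofs of GRH itself (see for instance \cite{erh26}). We make no use of these, and we keep GRH as a hypothesis.

Maynard \cite{maynard15} and Tao showed that for every $m$, intervals of some fixed length contain $m$ primes infinitely often. Soon afterwards, Pollack \cite{pollack14} joined their sieve to Hooley's method and obtained the following theorem, of which we give a simpler proof.

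\begin{thm}[conditional on GRH]\label{thm:main} For each positive integer $m$ there is a constant $C_m$ with the following property. If $g$ is any integer other than $-1$ or a square, and $q_1<q_2<\cdots$ are the primes with primitive root $g$, then
\[ \liminf_{n\to\infty}\,(q_{n+m-1}-q_n)\le C_m. \]
\end{thm}

Our argument gives $C_m\ll m^4e^{4m}$, whereas the tuple used in \cite{pollack14} has diameter triply exponential in $m$. In the last section we also recover Pollack's refinement that the primes can be taken to be consecutive.

The overall plan is Pollack's. A preliminary congruence keeps small primes $q$ from dividing the index of $\langle g\rangle$ modulo the primes that the sieve detects, and larger $q$ are split into ranges in the manner of Hooley. The three laborious steps of \cite{pollack14} are replaced as follows.
\begin{enumerate}
\item In the lowest range of $q$, the proof in \cite{pollack14} repeats Maynard's diagonalization of the sieve with extra coprimality conditions. For $q$ near the square root of the primes being detected, it needs a second sieve main term. We treat both ranges with one inequality, Lemma \ref{lem:free}, which follows in a few lines from symmetry and positivity. Pollack and Thompson \cite[\S\S2.3, 3.1]{PT} obtained a bound of the same order, again by diagonalization.
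\item In \cite{pollack14}, independence of $g$ rests on Weil's bound for character sums and a case analysis of the discriminant of $\Q(\sqrt g)$. We let the tuple vary inside an interval of fixed length, and then a first moment is enough (Lemma \ref{lem:presieve}).
\item The other ranges of $q$ are treated in \cite{pollack14} by a mean square estimate for the weights and Cauchy--Schwarz. We cut the ranges at powers of the main parameter, after which the divisor bound is enough. Baker and Pollack \cite{BP} similarly discard sparse sets by a pointwise bound, in their work on several bases at once and on elliptic curves.
\end{enumerate}
Beyond textbook facts, we quote only the effective Chebotarev theorem and Maynard's estimates for the ordinary primes. Both are also inputs to \cite{pollack14}.

\subsection*{Notation} We fix $g$ as in Theorem \ref{thm:main}, so that $|g|\ge2$, and we assume GRH throughout. We reserve $p$ and $q$ for primes, and $\one[\,\cdot\,]$ is the indicator of a condition. In the bounds for $C_m$, $k$, and $X$, implied constants are absolute. Elsewhere they may depend on $g$, $m$, and $\epsilon$. All $o(1)$ terms refer to $N\to\infty$.

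\section{Technical preliminaries}
\subsection{Quadratic nonresidues in a short interval}
Let $D$ be the discriminant of $\Q(\sqrt g)$, and let $\chi=\leg{D}{\cdot}$. Then $|D|>1$, and $\chi(p)=\leg{g}{p}$ for $p\nmid 2g$. Recall that $\chi=\prod_{p\mid D}\chi_p$, where $\chi_p$ is the Legendre symbol modulo $p$ for odd $p$, and $\chi_2$ is a nonprincipal real character modulo $8$.

\begin{lem}\label{lem:presieve} For each $k\ge2$ there is a positive integer $X\ll k(\log k)^2$, independent of $g$, with the following property. If $z\ge\max\{4X,|D|\}$, then there are an integer $\nu$ and a $k$-element set $\Hh\subset\{1,\dots,X\}$ such that for every $h\in\Hh$,
\begin{enumerate}
\item[(i)] $\nu+h$ is odd, and $\nu+h\not\equiv 0,1\pmod p$ for all odd $p\le z$;
\item[(ii)] $\chi(\nu+h)=-1$.
\end{enumerate}
\end{lem}

\begin{proof} Put $\rho=\frac12\prod_{2<p\le 4X}(1-2/p)$. Mertens' theorem gives $\rho\gg(\log 4X)^{-2}$ with an absolute constant, so we can choose $X\ll k(\log k)^2$ with $\rho X\ge 3k$.

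Select $\nu$ at random by choosing its residues independently, as follows. Modulo $8$, and modulo each odd $p\le4X$, choose uniformly among all classes. Modulo each $p\in(4X,z]$, choose uniformly among the classes other than $0,-1,\dots,-X$. Then each $h\in\{1,\dots,X\}$ satisfies (i) with probability $\rho$.

Fix $h$ and condition on (i). The residues remain independent, so the mean of $\chi(\nu+h)$ is $\prod_{p\mid D}\mu_p$, where $\mu_p$ is the mean of $\chi_p(\nu+h)$. We have $\mu_2=0$ and $\mu_3=-1$ whenever these factors occur. For $p\ge5$, the residue of $\nu+h$ is uniform outside a set of $r$ classes, one of which is $0$. Here $r=2$ if $p\le4X$, and $r=X+1$ if $p>4X$. Since $\chi_p$ sums to zero over all classes,
\[ |\mu_p|\le\frac{r-1}{p-r}\le\frac13. \]
So the nonempty product $\prod_{p\mid D}\mu_p$ is at most $\frac13$. As $\chi(\nu+h)=\pm1$, it follows that (ii) has conditional probability at least $\frac13$. The expected number of $h\in\{1,\dots,X\}$ satisfying both (i) and (ii) is therefore at least $\rho X/3\ge k$, and some $\nu$ does at least as well as this average.
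\end{proof}

\subsection{Consequences of effective Chebotarev}
We use the theorem of Lagarias and Odlyzko \cite{LO77} in the form obtained from \cite[Th\'eor\`eme 4 and Proposition 6]{serre81}.

\begin{thm}[conditional on GRH]\label{thm:cheb} Let $L/\Q$ be a finite Galois extension with group $G$, let $C\subset G$ be a conjugacy class, and let $P$ be the product of the ramified primes. For $x\ge2$, the number of unramified $p\le x$ with Frobenius class $C$ is
\[ \frac{\#C}{\#G}\Li(x)+O\bigl(\#C\cdot x^{1/2}\log(\#G\cdot Px)\bigr), \]
with an absolute implied constant.
\end{thm}

The case $L=\Q(\zeta_d)$ says that for $\gcd(b,d)=1$,
\begin{equation}\label{eq:ap} \#\{p\le x: p\equiv b \bmod d\}=\frac{\Li(x)}{\phi(d)}+O(x^{1/2}\log(dx)). \end{equation}

For each prime $q$, put
\[ \Pp_q:=\{p:\ p\equiv1 \bmod q,\ \ g^{(p-1)/q}\equiv1 \bmod p\}. \]
A prime $p\nmid g$ has $g$ as a primitive root exactly when it lies in no $\Pp_q$. In any progression, $\Pp_q$ takes up a proportion $1/q$ of the primes that are $1$ modulo $q$:

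\begin{lem}\label{lem:kummer} Let $q>|g|$ be prime. For every residue class $a\bmod f$ and every $x\ge2$,
\[ \sum_{\substack{p\le x\\ p\equiv a \bmod f}}\Bigl(\one[p\in\Pp_q]-\frac1q\,\one[p\equiv1 \bmod q]\Bigr)\ll x^{1/2}\log(qfx). \]
\end{lem}

\begin{proof} We may assume that the conditions $p\equiv a \bmod f$ and $p\equiv 1\bmod q$ define a reduced class $b$ modulo $d=\lcm(f,q)$, since otherwise at most one term is nonzero. Note that $q$ is odd and that $g$ is not a $q$th power in $\Q$. Let $\alpha$ be the real $q$th root of $g$, and consider the Galois extension $L=\Q(\zeta_d,\alpha)$ of $\Q$.

A binomial of prime degree over a field is irreducible unless it has a root there. So $T^q-g$ is irreducible over $\Q$, and the real field $\Q(\alpha)$ is not normal. Hence the abelian field $\Q(\zeta_d)$ does not contain $\alpha$. Since it contains $\zeta_q$, it contains no root of $T^q-g$. Thus $[L:\Q]=q\phi(d)$, and exactly one $\sigma\in\Gal(L/\Q)$ sends $\zeta_d$ to $\zeta_d^b$ and fixes $\alpha$. As $b\equiv1\bmod q$, this $\sigma$ fixes every root of $T^q-g$, and so it is its own only conjugate.

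A prime $p\nmid dg$ is unramified in $L$. Its Frobenius is $\sigma$ precisely when $p\equiv b\bmod d$ and $T^q-g$ splits modulo $p$, that is, when $p\equiv b\bmod d$ and $p\in\Pp_q$. By Theorem \ref{thm:cheb}, the number of $p\le x$ with these two properties is $\Li(x)/(q\phi(d))+O(x^{1/2}\log(dx))$. Now compare with \eqref{eq:ap}.
\end{proof}

The next lemma is Hooley's argument \cite{hooley67}, with the ranges shortened so as to save a power.

\begin{lem}\label{lem:sparse} Fix $\epsilon\in(0,\frac14)$. For large $N$, only $O(N^{1-\epsilon}\log N)$ primes $p\le3N$ belong to some $\Pp_q$ with $N^\epsilon<q\le N^{1/2-\epsilon}$ or $q>N^{1/2+\epsilon}$.
\end{lem}

\begin{proof} By Lemma \ref{lem:kummer} with $f=1$, each $q$ in the first range accounts for $O(N/q^2+N^{1/2}\log N)$ primes. The sum over these $q$ is $O(N^{1-\epsilon}\log N)$. In the second range, $p$ divides $g^\ell-1$, where $\ell=(p-1)/q<3N^{1/2-\epsilon}$. The nonzero integer $g^\ell-1$ has $O(\ell)$ prime factors, and the sum over $\ell$ is $O(N^{1-2\epsilon})$.
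\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
\subsection{The Maynard--Tao weights}
From now on $N$ is large, and
\[ z:=\log\log\log N,\qquad W:=\prod_{p\le z}p. \]
A finite set of integers is \emph{admissible} if it misses a residue class modulo every prime. Here is all that we need from \cite{maynard15}.

\begin{prop}[Maynard]\label{prop:maynard} For each $m\ge1$ there are an integer $k\ge2$ with $k\ll m^2e^{4m}$ and a number $\delta\in(0,\frac14)$ for which the following holds. Fix an admissible set $\Hh=\{h_1,\dots,h_k\}$ of $k$ positive integers. For each large $N$, let $\nu$ be any integer with $\gcd(\nu+h,W)=1$ for all $h\in\Hh$. Then there are real numbers $\lambda_{d_1,\dots,d_k}\ll(\log N)^k$, vanishing unless $d_1\cdots d_k$ is coprime to $W$ and at most $N^{1/4-\delta}$, such that with
\begin{gather*} w(n):=\Bigl(\sum_{d_i\mid n+h_i\ \forall i}\lambda_{d_1,\dots,d_k}\Bigr)^2,\qquad Y(n):=\#\{h\in\Hh: n+h\text{ is prime}\},\\
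S_1:=\sum_{\substack{N\le n<2N\\ n\equiv\nu \bmod W}}w(n),\qquad S_2:=\sum_{\substack{N\le n<2N\\ n\equiv\nu \bmod W}}Y(n)w(n), \end{gather*}
we have $S_1=N^{1+o(1)}$ and $S_2\ge mS_1$.
\end{prop}

This is \cite[Propositions 4.1 and 4.3]{maynard15} with $R=N^{1/4-\delta}$; the bound on the $\lambda$'s is recorded in equations (5.9) and (6.3) there. Indeed, those propositions give $S_1\asymp\phi(W)^kW^{-k-1}N(\log N)^k$ and
\[ \lim_{N\to\infty}S_2/S_1>(\tfrac14-\delta)(\log k-2\log\log k-2). \]
The right side exceeds $m$ when $\delta=1/k$ and $k=\lceil Cm^2e^{4m}\rceil$, for a large absolute constant $C$.

We use only two further properties of $w$. First, the divisor bound gives $w(n)\le N^{o(1)}$ on $[N,2N)$. Second, expanding the square and dropping insoluble systems of congruences gives
\begin{equation}\label{eq:expand} w(n)=\sum_j c_j\,\one[n\equiv a_j \bmod f_j],\qquad \sum_j|c_j|\le\Bigl(\sum|\lambda_{d_1,\dots,d_k}|\Bigr)^2\le N^{1/2-2\delta+o(1)}. \end{equation}
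Each class $a_j\bmod f_j$ is the solution set of a system $\lcm(d_i,e_i)\mid n+h_i$ $(1\le i\le k)$. Hence $f_j\le N^{1/2}$, $\gcd(f_j,W)=1$, and
\begin{equation}\label{eq:support} \text{every prime dividing $f_j$ divides $a_j+h$ for some $h\in\Hh$.} \end{equation}

\subsection{Adapting the weights to $g$}
Given $m$, take $k$ and $\delta$ from Proposition \ref{prop:maynard}, and then $X$, $\nu$, and $\Hh$ from Lemma \ref{lem:presieve}. The set $\Hh$ is admissible, since it misses $-\nu$ modulo each $p\le z$, and $z\ge k$. It may vary with $N$, but only among the subsets of $\{1,\dots,X\}$, so Proposition \ref{prop:maynard} applies for all large $N$.

Since $\chi$ can depend on residues modulo $8$, we pass from the modulus $W$ to $4W$. The class $\nu\bmod W$ splits into four classes modulo $4W$, and these meet $a_j\bmod f_j$ in four classes modulo $4Wf_j$. The latter contain equally many $n\in[N,2N)$, up to $O(1)$. Their translates by any $h\in\Hh$ are either all reduced or all nonreduced, so by \eqref{eq:ap} they also contain equally many $n\in[N,2N)$ with $n+h$ prime, up to $O(N^{1/2}\log N)$. By \eqref{eq:expand}, the set
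\[ \Omega:=\{N\le n<2N:\ n\equiv\nu \bmod 4W\} \]
therefore contributes $\frac14S_i+O(N^{1-\delta})$ to $S_i$, for $i=1,2$.

Choose $n\in\Omega$ at random, with probability proportional to $w(n)$. The total weight is $N^{1+o(1)}$, and we have
\begin{equation}\label{eq:basic} \E[Y]\ge m-o(1),\qquad \max_{n_0\in\Omega}\Prob(n=n_0)\le N^{-1+o(1)}. \end{equation}
Put $\Omega_j:=\{n\in\Omega:n\equiv a_j\bmod f_j\}$. By \eqref{eq:expand}, uniformly for all real functions $u$ on $\Omega$,
\begin{equation}\label{eq:transfer} |\E[u]|\le N^{-1/2-2\delta+o(1)}\max_j\Bigl|\sum_{n\in\Omega_j}u(n)\Bigr|. \end{equation}

Let $Z(n)$ count the $h\in\Hh$ for which $n+h$ is a prime not having $g$ as a primitive root.

\begin{prop}\label{prop:main} We have $\E[Z]=o(1)$.
\end{prop}

Granting this, $\E[Y-Z]>m-1$ for all large $N$. So for some $n\in[N,2N)$, at least $m$ of $n+1,\dots,n+X$ are primes with primitive root $g$. This is Theorem \ref{thm:main}, with
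\[ C_m=X\ll k(\log k)^2\ll m^4e^{4m}. \]

\subsection{Proof of Proposition \ref{prop:main}}
Let $h\in\Hh$. The following estimates are uniform in $h$ and $q$.

\begin{lem}\label{lem:free} For every prime $q>z$,
\[ \Prob(n+h\equiv1 \bmod q)\le\frac1{q-k}+O(N^{-1/2-\delta}). \]
\end{lem}

\begin{proof} Call a class $b\bmod q$ \emph{unsifted} if $q\nmid b+h'$ for all $h'\in\Hh$. There are at least $q-k$ such classes. One of them is $1-h$: the elements of $\Hh$ have the same parity, so each $1-h+h'$ is odd, and its absolute value is at most $X<q$.

Let $b$ be unsifted. If $q\mid f_j$, then no $n\in\Omega_j$ is congruent to $b$ modulo $q$, by \eqref{eq:support}. If $q\nmid f_j$, then the number of such $n$ is $N/(4Wf_jq)+O(1)$. In both cases the count is independent of $b$, up to $O(1)$. Applying \eqref{eq:transfer} to a difference of two indicators, we see that any two unsifted classes have the same probability, up to $O(N^{-1/2-\delta})$. These probabilities sum to at most $1$, and the lemma follows.
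\end{proof}

\begin{lem}\label{lem:small} For every prime $q\in(z,N]$,
\[ \Prob(n+h\in\Pp_q)\le\frac1{q(q-k)}+O(N^{-\delta}). \]
\end{lem}

\begin{proof} Put
\[ u(n):=\one[n+h\in\Pp_q]-\frac1q\,\one[n+h\text{ is a prime congruent to }1\bmod q]. \]
Lemma \ref{lem:kummer}, applied with $f=4Wf_j$ at both ends of $[N+h,2N+h)$, shows that $\sum_{n\in\Omega_j}u(n)\ll N^{1/2}\log N$. So $\E[u]\ll N^{-\delta}$ by \eqref{eq:transfer}. Dropping the primality condition, we get
\[ \Prob(n+h\in\Pp_q)\le\frac1q\,\Prob(n+h\equiv1\bmod q)+O(N^{-\delta}). \]
Now apply Lemma \ref{lem:free}.
\end{proof}

\begin{proof}[Completion of the proof] Suppose that $p=n+h$ is a prime not having $g$ as a primitive root. Since $p>|g|$, it lies in some $\Pp_q$. Now $p\equiv\nu+h\bmod 4W$ and $D\mid4W$. So Lemma \ref{lem:presieve}(ii) gives $\leg gp=-1$, which rules out $q=2$, while Lemma \ref{lem:presieve}(i) rules out all odd $q\le z$. Fix $\epsilon\in(0,\delta)$. Three possibilities remain.
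\begin{enumerate}
\item $z<q\le N^\epsilon$. By Lemma \ref{lem:small}, this has probability $O(1/z+N^{\epsilon-\delta})=o(1)$.
\item $N^{1/2-\epsilon}<q\le N^{1/2+\epsilon}$. By Lemma \ref{lem:free} and Mertens' theorem, this has probability at most
\[ \sum_{N^{1/2-\epsilon}<q\le N^{1/2+\epsilon}}\frac1{q-k}+O(N^{\epsilon-\delta})=\log\frac{1+2\epsilon}{1-2\epsilon}+o(1). \]
\item $q$ lies in one of the ranges of Lemma \ref{lem:sparse}. This confines $n$ to a set of size $O(N^{1-\epsilon}\log N)$, which has probability at most $N^{-\epsilon+o(1)}$ by \eqref{eq:basic}.
\end{enumerate}
Summing over $h\in\Hh$ gives $\limsup_{N\to\infty}\E[Z]\le k\log\frac{1+2\epsilon}{1-2\epsilon}$. The left side does not depend on $\epsilon$, and so it is zero.
\end{proof}

\section{Concluding remarks}
A small change in $\nu$ yields Pollack's result on consecutive primes \cite[Theorem 4.1]{pollack14}, with the same $C_m$ as above. The device is the one used there, and it goes back to Banks, Freiberg, and Turnage-Butterbaugh \cite{BFTB}.

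\begin{thm}[conditional on GRH] Let $g$ be an integer other than $-1$ or a square, and let $m\ge1$. There are infinitely many strings of $m$ consecutive primes that lie in an interval of length $C_m$ and all have $g$ as a primitive root.
\end{thm}

\begin{proof} Start with $\nu$ and $\Hh$ from Lemma \ref{lem:presieve}. To the $h\in\{1,\dots,X\}\setminus\Hh$ with $\nu+h$ odd, assign distinct primes $p_h$ with $\max\{4X,|D|\}<p_h\le z$; this is possible for large $N$. Change $\nu$ modulo each $p_h$ to $-h$, keeping its residues modulo $8$ and modulo the other primes up to $z$. For $h'\in\Hh$, the difference $h'-h$ is even, nonzero, and less than $X$ in absolute value, so it is not $0$ or $1$ modulo $p_h$. Thus property (i) of the lemma persists, and so does (ii), as $p_h\nmid D$. All of \S\ref{sec:proof} therefore applies to the new $\nu$.

For $n\in\Omega$ and $h\in\{1,\dots,X\}\setminus\Hh$, the number $n+h$ is now a proper multiple of $2$ or of $p_h$. So $Y(n)$ counts all the primes among $n+1,\dots,n+X$. Since $\E[Y-kZ]\ge m-o(1)$, for every large $N$ some $n\in\Omega$ has $Y(n)-kZ(n)\ge m$. As $Y(n)\le k$, this forces $Z(n)=0$ and $Y(n)\ge m$.
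\end{proof}

\end{document}
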